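# Quasi-properads and quasi-modular operads: model structures and rigidification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hackney, Robertson and Yau defined ∞-properads as presheaves on a category of graphs that have fillers for inner horns. They expected these to be the fibrant objects of a model category, Quillen equivalent to simplicial properads. We prove this for graphs with at least one leg, together with a comparison with complete Segal spaces. The same proof works for wheeled properads and modular operads. We also show that the restriction is necessary: if legless graphs are allowed, there is no such model structure with the usual cofibrations.

## 1. Introduction

Cisinski and Moerdijk [CM] proved three foundational theorems about ∞-operads. Inner Kan dendroidal sets are the fibrant objects of a model category. This model category is Quillen equivalent to complete dendroidal Segal spaces. It is also Quillen equivalent to simplicial operads. These theorems extend work on categories by Joyal, Tierney, Rezk, Bergner and Lurie [JT, Rez, Ber, Lur].

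Hackney, Robertson and Yau set out to do the same for properads. In [HRY1, §11.1] they announce a model structure whose fibrant objects are the inner Kan graphical sets, and they state the expectation that a homotopy coherent nerve makes it Quillen equivalent to simplicial properads. The model structures for modular operads and wheeled properads are Open Problems 2.40 and 2.41 of [BR]. In [HRY2] they prove relative left properness for strict objects over "shrinkable" pasting schemes, with Bousfield localization in view. The hypotheses there exclude properads and simplicial wheeled properads.

### Previous results

- Simplicial properads and wheeled properads have Dwyer–Kan model structures [HRY3, Yau], and there are one-coloured Segal model structures [HRY4, HRY5].
- Chu and Hackney [CH] rectify the Segal models of dioperads and of properads in which every operation has an output. They also find an obstruction to rectifying all Segal properads.
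- Barkan and Steinebrunner [BS] identify complete Segal properads with certain symmetric monoidal ∞-categories.
- Bonatto and Robertson [BoR, Appendix B] compare mapping spaces of one-coloured modular operads with those of their Segal nerves.
- Doherty and Hackney [DH] deduce all three theorems for cyclic operads from those for operads. They call the modular case an important task, and write that they do not expect rigidification to hold there.

To my knowledge, no inner Kan model structure was known for a class of graphs containing anything other than trees.

### Results

Let $\Gamma$, $\mathbf O$ and $\mathbf U$ be the categories of connected graphs that are, respectively, directed and acyclic, directed, and undirected. They govern properads, wheeled properads and modular operads. A graph is *open* if it has a leg, and *closed* otherwise.

Let $\mathbb G$ be the full subcategory of open graphs in one of these three categories. A *$\mathbb G$-operad* is a coloured properad, wheeled properad or modular operad with the empty arity omitted. This is the convention that [DH] uses for cyclic operads. Operations with no inputs and operations with no outputs are both allowed.

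A presheaf is *inner Kan* if it has fillers for all inner horns. A monomorphism $A\subset B$ is *normal* if $\operatorname{Aut}(G)$ acts freely on $B(G)\setminus A(G)$ for every $G$.

**Theorem A.** *The category $\widehat{\mathbb G}$ of presheaves of sets on $\mathbb G$ has a left proper combinatorial model structure with the following properties.*

1. *The cofibrations are the normal monomorphisms.*
2. *The fibrant objects are exactly the inner Kan presheaves. A map between them is a fibration if and only if it lifts against inner horns and is an isofibration on underlying quasi-categories.*
3. *It is Quillen equivalent to complete Segal $\mathbb G$-spaces. The equivalence of homotopy theories is induced by regarding sets as discrete spaces.*

**Theorem B.** *Simplicial $\mathbb G$-operads have a Dwyer–Kan model structure, and the homotopy coherent nerve*
$$\mathfrak N:\mathrm{sOp}_{\mathbb G}\longrightarrow\widehat{\mathbb G}$$
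*constructed in §6 is a right Quillen equivalence.*

For the third theorem, let $\overline{\mathbb G}$ be all of $\Gamma$, $\mathbf O$ or $\mathbf U$, and let $\bullet$ be the graph with one vertex and no edges. Call a model structure on presheaves *standard* if every normal monomorphism is a cofibration and every cofibration is a monomorphism.

**Theorem C.**

1. *No standard model structure on presheaves on $\overline{\mathbb G}$ makes every inner Kan presheaf fibrant.*
2. *No standard model structure on presheaves on $\overline{\mathbb G}\setminus\{\bullet\}$ has exactly the inner Kan presheaves as its fibrant objects.*
3. *Restriction identifies complete Segal presheaves $Z$ on $\overline{\mathbb G}$ with $Z(\bullet)\simeq *$ with complete Segal presheaves on open graphs.*

By Theorem C(3) and [BS], our models for properads present exactly the reduced ∞-properads of [BS].

The proofs of Theorems A and B apply to any nonempty full subcategory $\mathbb G$ of open graphs that is a sieve and is closed under graph substitution. They therefore also cover dioperads, and they give new proofs for operads and cyclic operads that use no tensor products. We do not treat disconnected graphs.

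### Method

There are three ingredients.

- Shrinkability makes the poset of contractions of a graph Boolean. We need only that it is the face lattice of a cone, and this also holds for properads.
- We replace the Boardman–Vogt tensor product by the cartesian product with the presheaf of edge labellings. The cells of this product are graphs with a word on each edge, and they can be paired off along inner horns.
- An open graph whose vertices are labelled by free generators has no automorphism fixing a leg. This gives rigidification.

The use of an injective interval follows Cisinski [Cis]. Pairings of cells occur in [DS, Mos]. The comparison functor in §5 is modelled on that of Joyal and Tierney [JT].

## 2. Graphs

### 2.1 Morphisms

Graphs are finite and connected, and edges may have free ends. We regard a graph as a space in which each edge is an open interval. An edge is *inner* if both ends are attached to vertices, and is a *leg* otherwise. The nodeless loop is excluded.

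Write $E(G)$ for the set of edges and $\eta$ for the graph with one edge and no vertex. A *corolla* has one vertex and no inner edge. The *elementary* graphs are $\eta$ and the corollas. The *degree* of a graph is its number of vertices plus its number of inner edges.

In $\Gamma$, $\mathbf O$ and $\mathbf U$, a morphism $H\to G$ factors uniquely, up to unique isomorphism, as
$$H\longrightarrow H\{K_v\}\longrightarrow G;$$
see [HRY1], [HRY5, Theorem 2.15] and [Hac]. The first map is *active*: it substitutes a graph $K_v$, possibly $\eta$, for each vertex $v$. The second is an *embedding*: it is a local isomorphism that is injective on vertices.

An embedding may send two legs to the two halves of one inner edge. In $\Gamma$ it must be *convex*, meaning that no directed path leaves its image and returns. A *subgraph* is an isomorphism class of embeddings. The subgraph $H\{K_v\}$ is the *support* of the morphism.

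Marking the position in $G$ of each edge of $H$ turns this into a geometric description. A *picture* in $G$ is a pair $(R,M)$, where

- $R\subset G$ is nonempty, compact and connected;
- $M\subset R$ is a finite set of non-vertex points, the *marks*, containing the frontier of $R$.

The graph of the picture has the marks as edges and the components of $R\setminus M$ as vertices. A morphism $H\to G$ is a picture with an isomorphism from $H$ to its graph, up to sliding marks along edges without collision. In $\Gamma$, the set $R$ must be convex and the graph of the picture acyclic. To compose $H'\to H\to G$, thicken each mark to a short interval and copy onto it the marks on the corresponding edge of $H$.

A morphism is active exactly when $R$ contains all vertices and inner edges of $G$. An active map induces a bijection on free ends. A morphism is

- a *face* if each component of $R\setminus M$ contains a vertex of $G$;
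- a *degeneracy* if it is active and every edge carries a mark, so that $H$ is a subdivision of $G$.

Isomorphisms count as both. Embeddings are faces. Three facts can be read from the pictures.

**(G1)** Every morphism is a degeneracy followed by a face, uniquely up to unique isomorphism. Its *face part* is obtained by collapsing the vertex-free components of $R\setminus M$.

**(G2)** A noninvertible face raises degree. Indeed, each vertex of its source contains a vertex of $G$, and the inner edges of its source inject into those of $G$. Equality in both counts forces an isomorphism.

**(G3)** $\operatorname{Aut}(H)$ acts freely on $\operatorname{Hom}(H,G)$, because sliding preserves the order of the marks on each edge.

We write $G$ also for the presheaf it represents.

### 2.2 Inner faces and horns

Let $\Pi(G)$ be the poset of isomorphism classes of active faces $F\to G$. Such a face contracts some inner edges. It is determined by the set of inner edges it retains, and the order is inclusion of these sets. The greatest element is $G$. If $G$ has a vertex, the least element is a corolla, denoted $c$.

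An *inner face* is a maximal element $d$ of $\Pi(G)\setminus\{G\}$.

**Lemma 2.1.** *$\Pi(G)$ is the face lattice of a pointed polyhedral cone. If $d\ne c$ is an inner face, then $\Pi(G)\setminus\{c,d,G\}$ is contractible.*

*Proof.* In $\mathbf O$ and $\mathbf U$ any set of inner edges can be retained, and the cone is an orthant.

In $\Gamma$, a set $S$ can be retained exactly when contracting the other inner edges gives an acyclic graph. Equivalently, there is a real function $x$ on the vertices that increases strictly along $S$ and is constant along the other inner edges. These sets $S$ are the supports of the nonnegative vectors in the linear space
$$\{(x_{\mathrm{target}(e)}-x_{\mathrm{source}(e)})_{e\text{ inner}}\}.$$
They therefore index the faces of its intersection with the orthant. This is the usual description of the faces of an order cone; compare [Sta].

A cross-section of the cone is a polytope. The nerve of $\Pi(G)\setminus\{c,d,G\}$ subdivides its boundary with one open facet removed, which is a ball. ∎

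In $\mathbf O$ and $\mathbf U$, an inner face contracts one edge. In $\Gamma$, the face of the cone indexed by $F$ has dimension one less than the number of vertices of $F$. So an inner face merges two vertices and contracts all the edges between them. These are the inner cofaces of [HRY1, HRY5].

For a downward closed $T\subset\Pi(G)$, let $G^T\subset G$ be the subpresheaf of maps that are not active or have face part in $T$. Define
$$\partial^{\rm out}G=G^{\varnothing},\qquad
\partial G=G^{\Pi(G)\setminus\{G\}},\qquad
\Lambda^dG=G^{\Pi(G)\setminus\{d,G\}}.$$

The *inner horn* $\Lambda^dG$ is the usual one, namely the union of the codimension-one faces other than $d$. Indeed, every proper subgraph lies in an outer coface, and a face of a cone of codimension at least two lies in at least two facets. The *inner anodyne* maps are the saturation of the inner horn inclusions.

### 2.3 Cells

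From here until §8, all graphs lie in $\mathbb G$.

**Lemma 2.2.** *Every degeneracy has a section. Every element of a presheaf has the form $\sigma^*y$, with $\sigma$ a degeneracy and $y$ nondegenerate, uniquely up to isomorphism.*

*Proof.* Given $G$, erase its bivalent vertices; in the directed cases, erase those with one input and one output. As $G$ is open, the result $G_0$ is not a nodeless loop. Orient its edges.

Subdividing each edge $e$ into $n_e+1$ edges defines a functor $\Delta^{E(G_0)}\to\mathbb G$. A family of monotone maps $\alpha_e$ gives the picture whose $i$th mark on $e$ lies in sub-edge $\alpha_e(i)$. Up to isomorphism, the degeneracies out of subdivisions of $G_0$ are the images of the surjections. These split, and the second claim is the Eilenberg–Zilber lemma for multisimplicial sets. ∎

In particular, with the morphisms of [Hac], the failure of the Eilenberg–Zilber property discussed in [HRY4] does not arise for open graphs. A subdivided loop, for example, is undone by contracting either of its two edges.

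A *cell* of a presheaf is an isomorphism class of nondegenerate elements. The complement of $\partial G$ in $G$ consists of the degeneracies onto $G$. By Lemma 2.2 and (G2), a normal monomorphism $A\subset B$ is therefore built by attaching the cells outside $A$, in order of degree, along maps $\partial G\subset G$.

These boundary inclusions are normal by (G3), so they generate the normal monomorphisms. A presheaf $B$ is *normal* if $\varnothing\subset B$ is. Any presheaf mapping to a normal presheaf is normal.

**Lemma 2.3.** *Let $A\subset B$ be normal. Suppose the cells outside $A$ are partitioned into a well-ordered set of pairs $(x,d^*x)$, where $x\in B(H)$ and $d$ is an inner face of $H$. Suppose that, for every proper face $\delta\neq d$ of $H$, the element $\delta^*x$ lies in $A$ or is a degeneracy of a member of an earlier pair. Then $A\subset B$ is inner anodyne.*

*Proof.* Attach the pairs in order. The map $x:H\to B$ sends $\Lambda^dH$ into the part already built. The complement of the horn consists of the degeneracies of $\mathrm{id}_H$ and of $d$. By Lemma 2.2 and normality, these map bijectively to the degeneracies of $x$ and of $d^*x$. Each step is thus a pushout of $\Lambda^dH\subset H$. ∎

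## 3. Horns and the Segal condition

Let $\mathcal P$ be the ∞-category of presheaves of spaces on $\mathbb G$. The inclusion $\widehat{\mathbb G}\subset\mathcal P$ preserves limits, coproducts, filtered colimits and pushouts along monomorphisms.

The *Segal core* $\operatorname{Sc}G\subset G$ consists of the maps with elementary support. It is obtained from the edges of $G$ by attaching one corolla for each vertex. A presheaf $Z\in\mathcal P$ is *Segal* if it is local for all inclusions $\operatorname{Sc}G\subset G$.

**Proposition 3.1.** *For $Z\in\mathcal P$ the following are equivalent:*

1. *$Z$ is Segal;*
2. *$Z$ is local for $\partial^{\rm out}G\subset G$ for every non-elementary $G$;*
3. *$Z$ is local for every inner horn inclusion.*

*Proof.* We induct on degree. Let $G$ be non-elementary with inner face $d$, and assume (2) in lower degrees. It suffices to show that $Z$ is local for both inclusions
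$$\operatorname{Sc}G\subset\partial^{\rm out}G\subset\Lambda^dG.$$

Filter the first by the degree of the support. The maps with support $K$ correspond bijectively to the active maps into $K$. So the first inclusion is a composite of pushouts of $\partial^{\rm out}K\subset K$, one for each proper non-elementary subgraph $K$.

The second is an equality if $d=c$. Otherwise put $T=\Pi(G)\setminus\{c,d,G\}$. For $F\in T$, the inclusion $\partial^{\rm out}G\subset G^{\le F}$ is a pushout of $\partial^{\rm out}F\subset F$. Here $F$ is non-elementary of lower degree, so $Z$ is local for this inclusion. As $T$ is contractible, $Z$ is local for
$$\partial^{\rm out}G\longrightarrow\operatorname*{colim}_{F\in T}G^{\le F},$$
with the colimit taken in $\mathcal P$.

This colimit is $\Lambda^dG$. Indeed, its fibre over an element $x$ of the horn is the nerve of $\{F\in T:x\in G^{\le F}\}$. If $x$ is not active or has face part $c$, this poset is $T$. Otherwise the face part of $x$ is its least element. ∎

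Define a cosimplicial presheaf by
$$I[n](G)=\{\text{all functions }E(G)\to\{0,\dots,n\}\},\qquad I=I[1].$$
Extend it by colimits to a functor $K\mapsto I[K]$ on simplicial sets. Every graph has an edge, so for $K\subset\Delta^n$ the presheaf $I[K]$ consists of the labellings whose values span a simplex of $K$.

Since $\mathbb G/\eta\simeq\Delta$, presheaves over $\eta$ are simplicial sets. Under this identification, $\eta\times I$ is the nerve of the free isomorphism. A Segal presheaf is *complete* if it is local for $\eta\times\{0\}\subset\eta\times I$. This is Rezk's condition on its underlying Segal space.

Let $L:\mathcal P\to\mathcal S$ be the localization onto the complete Segal presheaves. A *weak equivalence* is a map inverted by $L$. The *complete Segal model structure* is the corresponding left Bousfield localization of the projective model structure on simplicial presheaves.

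## 4. The combinatorial theorem

Write $\square$ for the pushout-product with respect to the cartesian product.

**Theorem 4.1.** *The following maps are inner anodyne:*

(a) $(\partial G\subset G)\,\square\,(\{0\}\subset I)$, *for $G\ne\eta$;*

(b) $(\Lambda^dG\subset G)\,\square\,(I[\partial\Delta^n]\subset I[n])$, *for an inner face $d$ and $n\ge0$.*

*Proof.* Both maps are normal, since their targets map to $G$. We apply Lemma 2.3.

**The cells.** An element of $G\times I[n]$ is a map $H\to G$ together with a labelling of $E(H)$. If the face part is $F$, then $H$ is a subdivision of $F$. Reading the labels along an edge $e$ of $F$ gives a nonempty word $w_e$ in the letters $0,\dots,n$.

The element is nondegenerate exactly when each word is *reduced*, meaning that adjacent letters differ. So the cells are the pairs $(F,w)$ of a face and a family of reduced words. Write $F[w]$ for the subdivided graph.

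The cells outside the source are as follows.

- In (a), they are the $(G,w)$ in which not every word is $0$.
- In (b), they are the $(G,w)$ and $(d,w)$ in which every letter occurs.

**Their faces.** Let $\delta$ be a face of $G[w]$, and suppose its composite with $G[w]\to G$ is active, with face part $F$. We say that $\delta$ *lies over* $F$. Its picture has at most one mark in each sub-edge, and it has marks on exactly the edges of $G$ that belong to $F$.

Thus $\delta$ is determined by a choice of a nonempty subword of $w_e$ for each $e\in E(F)$. Reducing these subwords gives the cell underlying $\delta^*(G,w)$. Only faces lying over $G$, or in case (b) over $d$, can give elements outside the source.

**The pairing.** Define a set of edges $D$ and a letter $k$ as follows.

- In (a), let $D=E(G)$ and $k=0$.
- In (b), let $D$ be the set of edges contracted by $d$. Fix a leg $\ell$ of $G$, and let $k$ be the first letter of $w_\ell$. Note that $\ell\notin D$.

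Write $D=\{e_1,\dots,e_r\}$, and read each $e_i$ starting from an end attached to a vertex.

In (b), pair a cell $(G,w)$ having $w_e=k$ for all $e\in D$ with the cell $(d,w|_{E(d)})$. Call these pairs *basic*. The second cell is the inner face of the first that contracts $D$.

Every other cell $(G,w)$ outside the source has an *index*: the least $i$ for which $w_{e_i}$ is not the one-letter word $k$. Call the cell *upper* if $w_{e_i}$ begins with $k$, and *lower* otherwise. Deleting this initial $k$ is a bijection from upper to lower cells, and it preserves the index. In (b) it also preserves the set of letters used, since $k$ occurs in $w_\ell$.

The deleted letter labels an edge of $G[w]$ joining a vertex of $G$ to a new bivalent vertex. Contracting this edge is an inner face.

**The order.** For a pair, let $p$ be the total length of the words outside $D$. Let $q$ be the total length of the words on $D$ in its larger member. Basic pairs have $q=r$, and all other pairs have $q>r$. Well-order the pairs by $p$, then by $q$, then by decreasing index, breaking ties arbitrarily.

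Let $x=(G,w)$ be the larger member of a pair. Take a proper face other than the paired face, and suppose its underlying cell $y$ is outside the source. We must show that $y$ belongs to an earlier pair.

If a letter outside $D$ was deleted, then $p$ has dropped. So assume the words outside $D$ are unchanged. Then $k$ is unchanged too.

Suppose the face lies over $d$. There is only one such face, and $y$ belongs to the basic pair with the given words outside $D$. Since the face is not the paired face, $x$ is not basic. So the pair of $y$ has smaller $q$.

Suppose the face lies over $G$. Then the words of $y$ on $D$ have total length at most $q-1$. Its pair has smaller $q$ unless $y$ is lower and this length is exactly $q-1$.

In that last case exactly one letter was deleted. Let $i$ be the index of $x$. The words on $e_1,\dots,e_{i-1}$ have length one, so they are unchanged. The initial $k$ on $e_i$ was not deleted, so the word of $y$ on $e_i$ still begins with $k$. Since $y$ is lower, this word must be $k$ alone. Hence $y$ has index greater than $i$, and its pair is earlier. ∎

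Call a map *anodyne* if it lies in the saturation of the inner horn inclusions and $\eta\to\eta\times I$. Call a map a *naive fibration* if it has the right lifting property against anodyne maps. Since $\eta\to\eta\times I$ has a retraction, $Y\to *$ is a naive fibration exactly when $Y$ is inner Kan. Put
$$\operatorname{Map}(A,Y)_n=\operatorname{Hom}(A\times I[n],Y).$$

**Corollary 4.2.** *Let $u:A\subset B$ be normal. Then $u\,\square\,(\{0\}\subset I)$ is anodyne. For a naive fibration $Y\to Z$, the map*
$$\operatorname{Map}(B,Y)\to\operatorname{Map}(A,Y)\times_{\operatorname{Map}(A,Z)}\operatorname{Map}(B,Z)\tag{1}$$
*is a Kan fibration. It is a trivial fibration if $u$ is an inner horn inclusion.*

*Proof.* It suffices to check the first claim on boundary inclusions. For $G\ne\eta$ it is Theorem 4.1(a), and for $\eta$ it holds by definition.

For $0\le k\le n$, define $h:I[n]\times I\to I[n]$ on labels by
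$$h(i,0)=k,\qquad h(i,1)=i.\tag{2}$$
This map and the inclusion at $1$ exhibit $v:I[\Lambda^n_k]\subset I[n]$ as a retract of $v\,\square\,(\{0\}\subset I)$. The map $u\,\square\,v$ is normal, so the first claim shows that it is a retract of an anodyne map. Hence (1) is a Kan fibration. The last claim is Theorem 4.1(b). ∎

## 5. Proof of Theorem A

**Step 1: homotopies.** Anodyne maps are weak equivalences by Proposition 3.1. In particular $G\times\{0\}\subset G\times I$ is one. Products in $\mathcal P$ preserve colimits in each variable, so $X\times I\to X$ is a weak equivalence for every $X\in\mathcal P$.

It follows that homotopy equivalences with respect to the interval $I$ are weak equivalences. By (2), these include $X\times I[n]\to X$ and $Y\to Y^{I[n]}$.

**Step 2: the model structure.** Let $p:Y\to X$ have the right lifting property against normal monomorphisms. We claim that it is a weak equivalence. In $\mathcal P$, the object $X$ is a colimit of representables and colimits are stable under pullback. So we may assume that $X$ is representable.

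Then $X$ and $Y$ are normal. Lifting against $\varnothing\subset X$ gives a section $s$. Lifting against $Y\times\{0,1\}\subset Y\times I$ gives a homotopy from $sp$ to the identity. The claim follows from Step 1.

Smith's theorem [Bek, Theorem 1.7] gives a combinatorial model structure on a locally presentable category from a set of generating cofibrations and a class $W$ with these properties:

- $W$ is accessible, is closed under retracts and satisfies two-out-of-three;
- $W$ contains the maps that lift against the generating cofibrations;
- the cofibrations in $W$ are closed under pushout and transfinite composition.

Our weak equivalences are the preimage, under a colimit-preserving functor, of those of a combinatorial model category. This gives the first property [Lur, §A.2.6]. We have just proved the second. The third holds because $\widehat{\mathbb G}\to\mathcal S$ preserves filtered colimits and pushouts along monomorphisms. The same fact gives left properness.

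**Step 3: comparison with Segal spaces.** For a simplicial presheaf $Z$, put
$$tZ=\int^{n}Z_n\times I[n],\qquad t'Z=\int^nZ_n\times I[n]\times\Delta^n.$$
The first is a presheaf of sets and the second a simplicial presheaf. We claim that both projections
$$Z\longleftarrow t'Z\longrightarrow tZ\tag{3}$$
are weak equivalences.

By Step 1 this holds for $Z=A\times\Delta^n$, with $A$ any presheaf of sets. All three functors in (3) preserve colimits. They send $(A\subset B)\,\square\,(\partial\Delta^n\subset\Delta^n)$ to a monomorphism, because an element of $\Delta^n$, $I[n]$ or their product comes from a unique least face of $\Delta^n$.

Induction on skeleta now proves the claim for $A\times\partial\Delta^n$, and then for the sources of these pushout-products. The skeletal filtration of any $Z$ is built from these pushout-products, so the claim holds in general.

Thus $t$ preserves weak equivalences. It sends the generating projective cofibrations to the normal monomorphisms $G\times I[\partial\Delta^n]\subset G\times I[n]$, so it is left Quillen. Its right adjoint is
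$$(t^*Y)(G)=\operatorname{Map}(G,Y).$$
We have $tA=A$ for discrete $A$. Together with (3), this shows that $t$ and the inclusion of discrete presheaves induce inverse equivalences of homotopy theories. This proves part 3.

**Step 4: $t^*Y$ is complete Segal when $Y$ is inner Kan.** For normal $A$, the natural map
$$\operatorname{Map}(A,Y)\longrightarrow\operatorname{Map}_{\mathcal P}(A,t^*Y)\tag{4}$$
is an equivalence. This is clear for representables. It follows in general by induction on degree and on cells, since by Corollary 4.2 both sides turn cell attachments into homotopy pullbacks and transfinite composites into homotopy limits.

Corollary 4.2 and (4) show that $t^*Y$ is local for inner horns. So it is Segal by Proposition 3.1. It is complete because $\eta\to\eta\times I$ is an $I$-homotopy equivalence, and $\operatorname{Map}(-,Y)$ turns $I$-homotopies into simplicial homotopies.

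Moreover $t^*Y$ is the colimit in $\mathcal P$ of the simplicial object $Y^{I[n]}$. By Step 1, the map $Y\to t^*Y$ is a weak equivalence.

**Step 5: fibrations.** Let $p:Y\to Z$ be a naive fibration between inner Kan presheaves, and suppose it is a weak equivalence. By Step 4, $t^*p$ is a weak equivalence between local objects, hence an objectwise equivalence. By (4), the Kan fibration (1) for $\partial G\subset G$ is then trivial. It is therefore surjective on vertices, so $p$ is a trivial fibration.

Now let $j$ be a trivial cofibration between inner Kan presheaves. Factor it as an anodyne map followed by a naive fibration. The second factor is a trivial fibration by the last paragraph, so $j$ is anodyne by the retract argument.

Finally let $p$ be any naive fibration between inner Kan presheaves. Factor it as a trivial cofibration $j$ followed by a fibration $q$. Anodyne maps are trivial cofibrations, so fibrations are naive fibrations and the middle object is inner Kan. Hence $j$ is anodyne and $p$ is a retract of $q$.

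So fibrations and naive fibrations between inner Kan presheaves coincide. Taking the target to be $*$ identifies the fibrant objects. For an inner fibration of quasi-categories, lifting against $\eta\to\eta\times I$ is Joyal's characterization of isofibrations. This proves part 2. ∎

## 6. The homotopy coherent nerve

### 6.1 Simplicial operads

We recall the unbiased description of a $\mathbb G$-operad $P$. It has a set $C$ of colours with an action of $\operatorname{Aut}(\eta)$; this is an involution in the undirected case. A *colouring* of $G$ is an equivariant map $\operatorname{Hom}(\eta,G)\to C$.

Each coloured corolla has a set of operations, functorially in isomorphisms. For a coloured graph $K$, write $P\langle K\rangle$ for the set of operations whose profile is given by the free ends of $K$. There are composition maps
$$\gamma_K:\prod_{v\in K}P\langle v\rangle\to P\langle K\rangle,$$
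which are equivariant, unital and associative under substitution. The map $\gamma_\eta$ picks out the identities. The nerve is
$$NP(G)=\coprod_{\text{colourings of }G}\ \prod_{v\in G}P\langle v\rangle.$$

A *simplicial $\mathbb G$-operad* has a set of colours and simplicial sets of operations. These form a locally presentable category $\mathrm{sOp}$, and each has an underlying simplicial category.

Let $\mathrm{sOp}_C$ be the category of those with fixed colour set $C$. It is the category of simplicial algebras over a many-sorted algebraic theory. So it has a model structure created on the spaces of operations, and geometric realizations in its underlying ∞-category are computed on these spaces [Lur, 5.5.8.10, 5.5.9.1, 5.5.9.3].

**Proposition 6.1.** *$\mathrm{sOp}$ has a cofibrantly generated model structure in which a map is a weak equivalence, or a fibration, exactly when it is one on every space of operations and on underlying simplicial categories.*

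*Proof.* For a corolla $c$ and a simplicial set $K$, let $c[K]$ be freely generated by the colours of $c$ and a $K$-indexed family of operations of that profile.

As generating cofibrations take the adjunction of a free colour and the maps $c[\partial\Delta^n]\to c[\Delta^n]$. As generating trivial cofibrations take the maps $c[\Lambda^n_k]\to c[\Delta^n]$ and the maps freely generated by Bergner's inclusions $\{0\}\to\mathcal H$. Here $\mathcal H$ is a countable cofibrant simplicial category on objects $0,1$ with weakly contractible mapping spaces.

We use the recognition theorem [Hov, 2.1.19]. By [Ber], these sets detect the fibrations and trivial fibrations. Weak equivalences are closed under retracts and filtered colimits. They satisfy two-out-of-three, since composing with an equivalence on one leg is a homotopy equivalence of operation spaces; compare [HRY3, §3]. It remains to show that pushouts of generating trivial cofibrations are weak equivalences.

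A pushout of $c[\Lambda^n_k]\to c[\Delta^n]$ is a trivial cofibration in some $\mathrm{sOp}_C$.

For $\{0\}\to\mathcal H$, let $\mathcal H_0$ be the endomorphism monoid of $0$. The factorization $\{0\}\to\mathcal H_0\to\mathcal H$ gives pushouts $P\to P'\to P''$. The monoid $\mathcal H_0$ is cofibrant by the interval cofibrancy theorem [BM, Theorem 1.15], and it is weakly contractible. So $P\to P'$ is a trivial cofibration in $\mathrm{sOp}_C$.

The map $P'\to P''$ is essentially surjective. We show that it is bijective on operations with old colours, in each simplicial degree. Such an operation of $P''$ is represented by an open graph labelled by operations of $P'$ and arrows of $\mathcal H$. Only arrows of $\mathcal H$ meet edges of a new colour. Since the graph is connected and has legs, all with old colours, these edges lie on chains of arrows from $0$ to $0$.

Compose each chain in $\mathcal H$, map the result to $P'$, and compose the remaining graph in $P'$. This value is unchanged by the defining relations of the pushout: composition and units in $P'$, composition and units in $\mathcal H$, and the identification along $\mathcal H_0$. It gives the required inverse. ∎

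### 6.2 The nerve

We identify a poset with its nerve. An element $F\in\Pi(K)$ cuts $K$ into subgraphs $K_v$, one for each vertex $v$ of $F$, and
$$\Pi(K)_{\ge F}=\prod_{v\in F}\Pi(K_v).$$
In $\Gamma$ this holds because $F$ is acyclic, so a refinement of $F$ is acyclic exactly when it is acyclic within each $K_v$.

**Definition 6.2.** An element of $\mathfrak NP(G)$ is a colouring of $G$ together with a simplicial map
$$\theta_K:\Pi(K)\to P\langle K\rangle$$
for each subgraph $K$ of $G$, such that for all $F\in\Pi(K)$
$$\theta_K|_{\Pi(K)_{\ge F}}=\gamma_F\circ\prod_{v\in F}\theta_{K_v}.\tag{5}$$

For $K=\eta$, condition (5) says that $\theta_\eta$ is the identity operation.

An active map $a:K\to K'$ induces $a_*:\Pi(K)\to\Pi(K')$, which sends a set of inner edges to the set of inner edges in its image. Given $f:H\to G$ and a subgraph $K$ of $H$, factor $K\to G$ as an active map $a:K\to K'$ followed by an embedding. Set
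$$(f^*\theta)_K=\theta_{K'}\circ a_*.$$

This preserves (5). Indeed, $a$ restricts to active maps $K_v\to K'_v$. The $K'_v$ other than $\eta$ are the pieces of $a_*F$, and the remaining ones contribute identities.

So $\mathfrak NP$ is a presheaf. On linear graphs it is Cordier's coherent nerve of the underlying simplicial category. If $P$ is discrete, then $\mathfrak NP=NP$. Each functor $P\mapsto\mathfrak NP(G)$ is corepresented by the operad with the indicated generators and relations. Hence $\mathfrak N$ has a left adjoint $\mathfrak C$, and $\mathfrak CX$ has colour set $X(\eta)$.

**Lemma 6.3.** *Let $G\ne\eta$, and let $T\subset\Pi(G)$ be downward closed. Let $U_T\subset\Pi(G)$ be the union of the nerves of $T$ and of $\Pi(G)\setminus\{c\}$. Then $\mathfrak C(G^T)\to\mathfrak C(G)$ is a pushout of $c[U_T]\to c[\Pi(G)]$.*

*Proof.* A map $X\to\mathfrak NP$ consists of a colouring of $X(\eta)$ and maps $\theta_x:\Pi(H)\to P\langle H\rangle$ for $x\in X(H)$, natural for active maps and satisfying (5). For $X=G^T$, naturality reduces these maps to the $\theta_K$ for proper subgraphs $K$, together with one map from the nerve of $T$ to $P\langle G\rangle$.

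If $F\ne c$, the pieces of $F$ are proper subgraphs. Formula (5) therefore prescribes $\theta_G$ on $\Pi(G)_{\ge F}$. These prescriptions agree with one another, by associativity and (5) for proper subgraphs. They agree with the map on $T$ by (5) for the faces in $T$.

We obtain a map $U_T\to P\langle G\rangle$, naturally in $P$. Its extensions to $\Pi(G)$ are exactly the extensions of $G^T\to\mathfrak NP$ to $G$. ∎

**Corollary 6.4.** *$\mathfrak C\dashv\mathfrak N$ is a Quillen adjunction.*

*Proof.* The operad $\mathfrak C\eta$ is free on one colour. Together with Lemma 6.3, this shows that $\mathfrak C$ preserves cofibrations.

For an inner horn, $U_T$ is contractible. It is a point if $d=c$. Otherwise it is a union of two cones whose intersection is contractible by Lemma 2.1. So $\mathfrak N$ sends fibrations to maps that lift against inner horns.

These maps also lift against $\eta\to\eta\times I$, because Cordier's nerve is right Quillen [Lur, 2.2.5.1]. By Theorem A, $\mathfrak N$ preserves fibrations between fibrant objects. As $\mathfrak C$ preserves cofibrations, this suffices [JT, Proposition 7.15]. ∎

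## 7. Proof of Theorem B

**Lemma 7.1.** *For fibrant $P$, there is a natural zigzag of weak equivalences between $\mathfrak NP$ and the simplicial presheaf $NP$.*

*Proof.* Let $P^{\Delta^n}$ have the colours of $P$ and operation spaces $P\langle c\rangle^{\Delta^n}$. Put $(BP)_n=\mathfrak N(P^{\Delta^n})$. There are natural maps
$$\mathfrak NP\longrightarrow BP\longleftarrow NP,$$
the second given by constant maps $\theta_K$.

In simplicial degree $n$, the first map is a section of the trivial fibration $\mathfrak N(P^{\Delta^n})\to\mathfrak NP$. Taking the colimit over $n$ shows that it is a weak equivalence.

At $G$, the second map is a section of the map $BP(G)\to NP(G)$ that remembers only elementary subgraphs. Choose the remaining $\theta_K$ in order of degree. As in Lemma 6.3, this expresses the map as a composite of pullbacks of
$$P\langle K\rangle^{\Pi(K)}\to P\langle K\rangle^{\Pi(K)\setminus\{c\}}$$
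for non-elementary $K$. Both posets have a greatest element, so these are trivial Kan fibrations. ∎

Call a presheaf a *collection* if it is obtained from a coproduct of copies of $\eta$ by attaching corollas along their boundaries. By Lemma 6.3, $\mathfrak C$ sends a collection to the discrete operad freely generated by these colours and corollas.

**Lemma 7.2.** *For a collection $A$, the unit $A\to N\mathfrak CA$ is a weak equivalence.*

*Proof.* A *labelled graph* is a graph $K$ with a map $\operatorname{Sc}K\to A$ sending each vertex to a nondegenerate element. An operation of $\mathfrak CA$ is an isomorphism class of active maps from a corolla to a labelled graph. Substituting at every vertex of $H$ gives
$$N\mathfrak CA(H)=\coprod_{[K]}\operatorname{Act}(H,K)/\Sigma_K.\tag{6}$$
Here $\operatorname{Act}$ denotes active maps, $K$ runs over isomorphism classes of labelled graphs, and $\Sigma_K$ is the group of automorphisms preserving the labelling.

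An element of $\Sigma_K$ that fixes a free end is the identity. This is clear for $\eta$. Otherwise it fixes the adjacent vertex. Since $A$ is normal, it fixes every edge-end at that vertex, and we continue through the connected graph $K$.

Active maps are bijective on free ends, and $K$ has a free end. Hence $\Sigma_K$ acts freely on $\operatorname{Act}(H,K)$.

Let $Z_m\subset N\mathfrak CA$ be the part of (6) with $\deg K\le m$. It is a subpresheaf, since restriction replaces $K$ by a subgraph. We have $Z_1=A$. For $m\ge2$, consider the square in $\mathcal P$
$$\begin{array}{ccc}
\coprod_{\deg K=m}(\partial^{\rm out}K)_{h\Sigma_K}&\longrightarrow&Z_{m-1}\\
\downarrow&&\downarrow\\
\coprod_{\deg K=m}K_{h\Sigma_K}&\longrightarrow&Z_m,
\end{array}$$
where the subscripts denote homotopy orbits. At $H$, the left map adjoins the summands $\operatorname{Act}(H,K)_{h\Sigma_K}$. By freeness these are the sets in (6), so the square is a pushout. The left map is a weak equivalence by Proposition 3.1. Taking the union over $m$ finishes the proof. ∎

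*Proof of Theorem B.* Let $\lambda\dashv\rho$ be the adjunction of underlying ∞-categories derived from $\mathfrak C\dashv\mathfrak N$. By Theorem A the domain of $\lambda$ is $\mathcal S$. We first show that the unit is an equivalence at every normal presheaf $X$. Put $C=X(\eta)$.

**Realizations with fixed colours.** The initial $C$-coloured operad $P_C$ is cofibrant, because $\operatorname{Aut}(\eta)$ acts freely on $C$. The inclusion $\mathrm{sOp}_C\to P_C/\mathrm{sOp}$ preserves weak equivalences. It is left Quillen, since its right adjoint pulls back colours. Forgetting the map from $P_C$ preserves weakly contractible homotopy colimits. So $\mathrm{sOp}_C\to\mathrm{sOp}$ preserves geometric realizations on underlying ∞-categories.

By Lemma 7.1, its composite with $\rho$ is $L\circ N$. This also preserves geometric realizations, since $NP(G)$ is a fixed coproduct of finite products of operation spaces. Hence $\rho$ preserves the realization of any simplicial object of $\mathrm{sOp}_C$.

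**A resolution.** Consider the category of presheaves with value $C$ at $\eta$. Send such a presheaf to its family of sets of elements, indexed by the $C$-coloured graphs $G\ne\eta$. This functor has a left adjoint. It starts with one copy of $\eta$ for each orbit of $C$, and attaches a copy of $G$ along its edges for each element.

Let $Q_\bullet\to X$ be the associated comonad resolution. It splits at every coloured graph, so $X$ is its colimit in $\mathcal P$. Each $Q_n$ is normal, and $\mathfrak CQ_\bullet$ is a simplicial object of $\mathrm{sOp}_C$.

Replacing each attached graph in $Q_n$ by its Segal core gives a collection $A_n$, and $A_n\subset Q_n$ is a weak equivalence. The operad $\mathfrak CA_n$ is discrete and hence fibrant. By Lemma 7.2, the derived unit is an equivalence at $A_n$, and therefore at $Q_n$. Thus the unit at $X$ is the equivalence
$$X\simeq\operatorname*{colim}_nQ_n\simeq\operatorname*{colim}_n\rho\lambda Q_n\simeq\rho\lambda X.$$

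**Essential surjectivity.** We have shown that $\lambda$ is fully faithful, so its essential image is closed under colimits. It contains $\mathfrak C\eta$, the operads $c[\varnothing]=\mathfrak C(\partial c)$, and the operads $c[\Delta^n]\simeq\mathfrak C(c)$. By induction it contains each $c[\partial\Delta^n]$, and then every cell complex of $\mathrm{sOp}$. So $\lambda$ is an equivalence. ∎

## 8. Closed graphs: proof of Theorem C

Sections 2.1 and 2.2 and Proposition 3.1 did not use openness. We also need the following consequences of the description of morphisms.

- Each closed graph receives a unique map from $\bullet$, which is its least active face.
- The only map into $\bullet$ is the identity.
- No closed graph maps to an open graph.
- A map into a closed graph is active exactly when its source is closed.

Let $Y$ be the presheaf with value a point on open graphs and with constant value $\{1,2\}$ on closed graphs. Let $Y'$ be its quotient identifying the two elements of $Y(\bullet)$.

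The presheaf $Y'$ is inner Kan. Horns of open graphs fill trivially. For closed $G$, a map $\Lambda^dG\to Y'$ is a locally constant function
$$\Pi(G)\setminus\{c,d,G\}\longrightarrow\{1,2\}.$$
By Lemma 2.1 this poset is empty or connected. So the function is constant and the horn fills.

**(1)** Fix a standard model structure. Let $G$ be the closed path with three vertices and two edges.

A map $A\to Y$ is just a function $A(\bullet)\to\{1,2\}$. So $Y\to *$ lifts against every monomorphism and is a trivial fibration. Its pullbacks $G\times Y\to G$ and $\bullet\sqcup\bullet\to\bullet$ are therefore weak equivalences.

The map $G\times Y\to G\times Y'$ is the pushout of $\bullet\sqcup\bullet\to\bullet$ along the normal monomorphism $\bullet\sqcup\bullet\subset G\times Y$. All these objects are cofibrant, so it is a weak equivalence. Hence $G\times Y'\to G$ is a weak equivalence.

If $Y'$ were fibrant, this map would be a trivial fibration, and every map $\partial G\to Y'$ would extend to $G$. But the two inner faces of $G$ have no closed face in common other than $\bullet$. Labelling one by $1$ and the other by $2$ defines a map $\partial G\to Y'$ with no extension. So $Y'$ is not fibrant.

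**(2)** Restrict everything to $\overline{\mathbb G}\setminus\{\bullet\}$, and suppose such a model structure exists. Then $Y'$ is fibrant, and it has two global points, $1$ and $2$. Choose a path object $Y'\to Z\to Y'\times Y'$. The fibre $Q$ over $(1,2)$ is fibrant, hence inner Kan.

Let $G$ be the closed graph with two vertices and one edge. The two points agree on its inner horn $\partial^{\rm out}G$, so this horn maps to $Q$. A filler is a right homotopy between the two maps $G\to Y'$.

The map $I\to *$ lifts against all monomorphisms, so $G\times I$ is a cylinder object for the cofibrant object $G$. There is therefore a homotopy $G\times I\to Y'$ between the two maps. But the cell $(G,01)$ has both ends of the cylinder as faces, which forces $1=2$. This is a contradiction.

**(3)** For closed $G\ne\bullet$, the presheaf $\partial^{\rm out}G$ consists exactly of the maps from open graphs. By Proposition 3.1, a presheaf $Z$ on $\overline{\mathbb G}$ is Segal if and only if its restriction to open graphs is Segal and
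$$Z(G)\simeq\lim_{H\to G,\ H\text{ open}}Z(H)$$
for each such $G$. For $G=\bullet$ the same formula says that $Z(\bullet)\simeq *$.

The Segal presheaves with $Z(\bullet)\simeq *$ are thus exactly the right Kan extensions of Segal presheaves on open graphs. Right Kan extension along a full inclusion is fully faithful, and completeness involves only open graphs. ∎

## References

[BS] S. Barkan, J. Steinebrunner, *The equifibered approach to ∞-properads*, arXiv:2211.02576.

[Bek] T. Beke, *Sheafifiable homotopy model categories*, Math. Proc. Cambridge Philos. Soc. 129 (2000).

[BM] C. Berger, I. Moerdijk, *On the homotopy theory of enriched categories*, Q. J. Math. 64 (2013).

[Ber] J. Bergner, *A model category structure on the category of simplicial categories*, Trans. Amer. Math. Soc. 359 (2007).

[BoR] L. Bonatto, M. Robertson, *Galois actions on surfaces and a higher genus Grothendieck–Teichmüller group*, arXiv:2606.01466.

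[BR] O. Borghi, M. Robertson, *Lecture notes on modular infinity operads and Grothendieck–Teichmüller theory*, arXiv:2210.13640.

[CH] H. Chu, P. Hackney, *On rectification and enrichment of infinity properads*, arXiv:2007.00634.

[Cis] D.-C. Cisinski, *Les préfaisceaux comme modèles des types d'homotopie*, Astérisque 308 (2006).

[CM] D.-C. Cisinski, I. Moerdijk, *Dendroidal sets as models for homotopy operads*, J. Topol. 4 (2011); *Dendroidal Segal spaces and ∞-operads*, J. Topol. 6 (2013); *Dendroidal sets and simplicial operads*, J. Topol. 6 (2013).

[DH] B. Doherty, P. Hackney, *Models for cyclic infinity operads*, arXiv:2506.15622.

[DS] D. Dugger, D. Spivak, *Mapping spaces in quasi-categories*, Algebr. Geom. Topol. 11 (2011).

[Hac] P. Hackney, *Categories of graphs for operadic structures*, arXiv:2109.06231.

[HRY1] P. Hackney, M. Robertson, D. Yau, *Infinity Properads and Infinity Wheeled Properads*, Lecture Notes in Math. 2147 (2015).

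[HRY2] P. Hackney, M. Robertson, D. Yau, *Shrinkability, relative left properness, and derived base change*, arXiv:1510.01341.

[HRY3] P. Hackney, M. Robertson, D. Yau, *A simplicial model for infinity properads*, arXiv:1502.06522.

[HRY4] P. Hackney, M. Robertson, D. Yau, *On factorizations of graphical maps*, arXiv:1705.08546.

[HRY5] P. Hackney, M. Robertson, D. Yau, *A graphical category for higher modular operads*, arXiv:1906.01143.

[Hov] M. Hovey, *Model Categories*, Amer. Math. Soc. (1999).

[JT] A. Joyal, M. Tierney, *Quasi-categories vs Segal spaces*, Contemp. Math. 431 (2007).

[Lur] J. Lurie, *Higher Topos Theory*, Princeton Univ. Press (2009).

[Mos] S. Moss, *Another approach to the Kan–Quillen model structure*, J. Homotopy Relat. Struct. 15 (2020).

[Rez] C. Rezk, *A model for the homotopy theory of homotopy theory*, Trans. Amer. Math. Soc. 353 (2001).

[Sta] R. Stanley, *Two poset polytopes*, Discrete Comput. Geom. 1 (1986).

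[Yau] D. Yau, *Dwyer–Kan homotopy theory of algebras over operadic collections*, preprint (2016).
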